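\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\LT}{\mathbb E}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\secat}{\mathsf{secat}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\Gcat}{G\mbox{-}\mathsf{cat}}
\newcommand{\Fcat}{\mathcal F\mbox{-}\mathsf{cat}}
\newcommand{\oo}{\mathfrak o}

\title[Parametrized complexity and the base]{The optimal dependence of sequential parametrized topological complexity on the base}
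\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Farber and Oprea bounded the sequential parametrized topological complexity $\TC_r[p]$ of a bundle with structure group $G$ by $\Gcat[p]$ plus an invariant of the fibre $X$. For every action of a compact Lie group on a connected compact $G$-ENR we identify the optimal coefficient of $\Gcat[p]$ in such a bound. It is finite, independent of $r$, and computed by complex cobordism at pairs of points fixed by abelian subgroups. The worst-case dependence on the base is bounded, sublinear or linear, and the connectedness of the fixed sets of subgroups of prime power order decides which. We also refine the two-sided estimate of Farber and Oprea so that its sides differ by at most a constant depending only on $G$.
\end{abstract}
\maketitle

\section{Introduction}

A parametrized motion planning algorithm steers a system through prescribed states under external conditions which are supplied with the input. The conditions form the base of a bundle $p:E\to B$, and the fibre $X$ is the configuration space. The number of continuous rules needed to visit $r$ states is measured by the \emph{sequential parametrized topological complexity} $\TC_r[p]$, introduced in \cite{CFW} for $r=2$ and in \cite{FP} in general.

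Let $E=X\times_GP$ for a principal $G$-bundle $P\to B$, and let $\Gcat[p]$ be the least $k$ such that $B$ is covered by $k+1$ open sets over which $P$ is trivial. The main theorem of Farber and Oprea \cite[Theorem 8.1]{FO} is the estimate
\begin{equation}\label{FO}
\TC^w_{r,G}(X;P)\,\le\,\TC_r[p]\,\le\,\Gcat[p]+\TC^w_{r,G}(X;P).
\end{equation}
The last term is at most the weak equivariant complexity $\TC^w_{r,G}(X)$, which depends only on $r$ and the action and was studied further in \cite{ADS}. When it is finite, each unit of $\Gcat[p]$ costs at most one rule. Two other general upper bounds are available. The dimension-connectivity bound of \cite{FP} is linear in $\dim B$. The bound $\TC_r[p]\le\TC_{r,G}(X)$ of \cite[Theorem 3.4]{FO} does not involve the base, but it is infinite once a single subgroup has a disconnected fixed set \cite{CG}.

In this paper we find what the base really costs. Let $T_r(n)$ be the largest value of $\TC_r[p]$ among bundles with fibre $X$, structure group $G$ and $\Gcat[p]\le n$. The empty space is counted as connected. The following is part of our main result, Theorem \ref{main}.

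\begin{theorem*}
Let $G$ be a compact Lie group and $X$ a nonempty connected compact $G$-ENR. The limit $\lambda=\lim_{n\to\infty}T_r(n)/n$ exists, is finite and does not depend on $r\ge2$. For every $\epsilon>0$ there is a constant $C$ such that
\begin{equation}\label{new}
\TC_r[p]\,\le\,(\lambda+\epsilon)\cdot\Gcat[p]+Cr
\end{equation}
for all $r$ and all bundles. Moreover, with $Q$ ranging over the finite subgroups of prime power order:
\begin{enumerate}
\item[(i)] $\lambda=0$ if and only if $X^Q$ is connected for all abelian $Q$;
\item[(ii)] $T_r(n)$ is bounded in $n$ if and only if $X^Q$ is connected for all $Q$.
\end{enumerate}
\end{theorem*}

Theorem \ref{main} also gives a formula for $\lambda$ in terms of Euler classes in complex cobordism. If $\TC^w_{r,G}(X)$ is finite then $\lambda\le1$ by \eqref{FO}, and for finite $G$ we determine exactly when $\lambda=1$. Whenever $\lambda<1$, the bound \eqref{new} beats \eqref{FO} for all bundles with $\Gcat[p]$ large compared to $r$. The gain can be unexpected: for the adjoint bundle of groups $SU(2)$ over $\mathbb{HP}^n$ the upper bound \eqref{FO} is at least $n$, while $\TC_r[p]$ is $o(n)$ and yet tends to infinity. In particular $\epsilon$ cannot be removed from \eqref{new}. We do not determine the best $C$, nor the exact order of growth in such sublinear cases.

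For individual bundles, Theorem \ref{twosided} contains \eqref{FO} as a special case and reduces the gap $\Gcat[p]$ between its two sides to a constant depending only on $G$.

Several ingredients are borrowed. The covering arguments of \S\ref{covers} descend from Ostrand \cite{Os}, as do those of \cite{FO}. Section \ref{cobordism} rests on the nilpotence theorem \cite{DHS}. In \S\ref{reduction}, the telescope of a degree zero map goes back to Conner and Floyd \cite{CF} and Oliver \cite{Ol}, see also \cite{Ba}, and the use of flag manifolds to pass to abelian subgroups follows \cite{HKR,MNN}. In \S\ref{lower} we use the characters of \cite{HKR}, and we use the Segal conjecture much as \cite{BCP} does for equivariant category.

\section{Parametrized complexity and universal bundles}

Throughout, $G$ is a compact Lie group and bases of bundles are metrizable. A $G$-ENR is an equivariant retract of an invariant open set in a finite-dimensional orthogonal representation. Compact smooth $G$-manifolds and finite $G$-CW complexes are examples. The fibre $X$ is a nonempty connected compact $G$-ENR. The letter $\ell$ denotes a prime.

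An open set is \emph{sectional} for a fibration $\pi$ if $\pi$ has a section over it. The \emph{genus} $\gen(\pi)=\secat(\pi)+1$ is the least number of sectional sets covering the base.

By a \emph{model} we mean a $G$-map $\pi:Z\to Y$ onto a compact $G$-ENR which is a Hurewicz fibration. For a principal $G$-bundle $P$ put $Y_P=Y\times_GP$, and let $\pi_P:Z_P\to Y_P$ be the associated fibration. The main example is the evaluation $\rho_r:X^{[0,1]}\to X^r$ at points $0=t_1<\dots<t_r=1$. As in \cite[\S3]{FO},
\[
\TC_r[p]+1=\gen\big((\rho_r)_P\big),
\]
and this may serve as the definition of $\TC_r[p]$.

\begin{definition}
Let $K$ be a compact $G$-space. An open set $U\subset Y_P$ is \emph{$K$-small} if its preimage $\tilde U\subset Y\times P$ admits a $G$-map $\phi:\tilde U\to K$.
\end{definition}

Partitions of unity show that a set is small for the join $K*K'$ exactly when it is the union of a $K$-small and a $K'$-small set. If $K$ is a principal bundle and $U$ is $K$-small, then $(\mathrm{pr},\phi):\tilde U\to Y\times K$ gives a map $U\to Y_K$, and $\pi_P|U$ is induced from $\pi_K$ by this map.

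Let $P_n=G*\dots*G$ ($n+1$ factors), $B_n=P_n/G$ and $\gamma_n(\pi)=\gen(\pi_{P_n})$. We have $\gamma_0(\pi)=\gen(\pi)<\infty$, and the preceding remarks give $\gamma_{n+n'+1}\le\gamma_n+\gamma_{n'}$. By Fekete's lemma the \emph{growth rate}
\begin{equation}\label{fekete}
\lambda(\pi)=\lim_{n\to\infty}\frac{\gamma_n(\pi)}{n+1}=\inf_n\frac{\gamma_n(\pi)}{n+1}
\end{equation}
exists and is finite. Since $\Gcat[p]\le n$ exactly when there is a $G$-map $P\to P_n$, we obtain
\[
T_r(n)=\gamma_n(\rho_r)-1,
\]
the maximum being attained for $P=P_n$.

\section{Covers and fibre products}\label{covers}

\begin{lemma}\label{overlay}
Let $f^t=(f^t_a)_a$, $t=1,\dots,s$, be finite partitions of unity on a space $Y$, and let $n_t(y)$ be the number of indices $a$ with $f^t_a(y)>0$. Suppose that $1+\sum_t(n_t(y)-1)\le N$ for all $y$. Then $Y$ is covered by $N$ open sets, each a finite disjoint union of open subsets of sets of the form $\bigcap_t\{f^t_{a_t}>0\}$.
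\end{lemma}

\begin{proof}
Order the indices and cut $[0,1]$ into consecutive intervals $J^t_a(y)$ of lengths $f^t_a(y)$. For $\alpha=(a_1,\dots,a_s)$ let $f_\alpha(y)$ be the length of $\bigcap_tJ^t_{a_t}(y)$. The $f_\alpha$ form a partition of unity, which we call the \emph{overlay}. There are at most $\sum_t(n_t(y)-1)$ cut points in $(0,1)$, so at most $N$ of the $f_\alpha(y)$ are positive. For a nonempty set $S$ of multi-indices put
\[
W_S=\{y:\ f_\alpha(y)>0\text{ and }f_\alpha(y)>f_\beta(y)\text{ for all }\alpha\in S,\ \beta\notin S\}.
\]
Distinct sets $S$ of equal size give disjoint $W_S$. The sets $\bigcup_{|S|=j}W_S$, $1\le j\le N$, form the required cover.
\end{proof}

The case of two partitions gives a form of \cite[Lemma 5.2]{FO}.

\begin{corollary}\label{mix}
Let $\{U_i\}_{i=1}^k$ and $\{V_j\}_{j=1}^s$ be open covers of a metrizable space. A fibration of genus at most $m$ over each $U_i\cap V_j$ has genus at most $m(k+s-1)$.
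\end{corollary}

In the next lemma the usual product inequality would give a bound of order $mks$. The improvement comes from an Alexander--Whitney approximation of the diagonal of a simplex.

\begin{lemma}\label{product}
Let $\pi_1,\dots,\pi_s$ be fibrations over a metrizable space $Y$ with an open cover $U_1,\dots,U_k$. If each $\pi_t$ has genus at most $m$ over each $U_i$, then their fibre product has genus at most $m(k+s-1)$.
\end{lemma}

\begin{proof}
Overlay a partition of unity subordinate to $\{U_i\}$ with the constant partition $(1/s,\dots,1/s)$. We get functions $\phi_{it}$ vanishing outside $U_i$, with $\sum_i\phi_{it}=1/s$, of which at most $k+s-1$ are positive at any point. On $U_i$ choose a partition of unity $(\psi_{ita})_{a=1}^m$ subordinate to sectional sets of $\pi_t$. After extension by zero, $f^t=(s\phi_{it}\psi_{ita})_{i,a}$ is a partition of unity on $Y$, and each of its functions is positive only on a sectional set of $\pi_t$. Since $\sum_tn_t\le m(k+s-1)$, Lemma \ref{overlay} applies.
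\end{proof}

\begin{proposition}\label{rindep}
For all $n,b\ge0$ and $r\ge2$,
\[
\gamma_n(\rho_2)\,\le\,\gamma_n(\rho_r)\,\le\,\gamma_b(\rho_2)\Big(\Big\lfloor\frac n{b+1}\Big\rfloor+r-1\Big).
\]
\end{proposition}

\begin{proof}
For the left inequality restrict to tuples $(x,y,\dots,y)$. For the right one, note that $\rho_r$ is the fibre product of the $r-1$ pullbacks of $\rho_2$ along the projections to $(x_t,x_{t+1})$. The space $X^r_{P_n}$ is covered by $k=\lfloor n/(b+1)\rfloor+1$ sets which are $P_b$-small. Apply Lemma \ref{product} with $m=\gamma_b(\rho_2)$.
\end{proof}

\section{Growth rates and complex cobordism}\label{cobordism}

\subsection{Euler classes}
For a parametrized spectrum $\mathcal E$ over an ENR $Y$ we write $H^*(Y;\mathcal E)$ for the corresponding twisted cohomology. Given a fibration $\pi:Z\to Y$, let $\mathcal C$ be the fibrewise cofibre of $\Sigma^\infty_YZ_+\to\Sph$. Its fibres are the suspension spectra of the unreduced suspensions of the fibres of $\pi$, so they are connective. The map $\Sph\to\mathcal C$ is the \emph{Euler class} $e(\pi)\in H^0(Y;\mathcal C)$. We use three standard facts.
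\begin{enumerate}
\item[(E1)] The Euler class is natural and vanishes on sectional sets. If two classes vanish on open sets $U$ and $U'$ respectively, their product vanishes on $U\cup U'$.
\item[(E2)] The fibrewise join of $\pi_1,\dots,\pi_m$ has Euler class $e(\pi_1)\cdots e(\pi_m)$. It has a section exactly when $Y=\bigcup U_i$ with $U_i$ sectional for $\pi_i$ \cite{Sch}.
\item[(E3)] If the fibres are $c$-connected, $Y$ is dominated by a complex of dimension at most $2c+1$, and $e(\pi)=0$, then $\pi$ has a section \cite[Corollary 3.4]{KW}.
\end{enumerate}
Recall also that a compact ENR of dimension $d$ is dominated by a $d$-dimensional complex.

Let $\iota:I\to\Sph$ be the fibre of the unit $\Sph\to MU$. Let $f(d)$ be the least $i$ such that $I^{\wedge i}\to\Sph\to\tau_{\le d}\Sph$ is null. We need the Hopkins--Smith form of the nilpotence theorem \cite{DHS}:
\begin{equation}\label{HS}
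f(d)=o(d).
\end{equation}
For the $\ell$-local analogue $f_\ell$ of $f$ a proof is given in \cite{Mat}. The integral statement follows. Indeed, $f=\max_\ell f_\ell$ because the spectra have finite type. Also $f_\ell(d)\le1+d/(2\ell-3)$, since $\ell$-locally $\iota$ factors through the fibre of $\Sph_{(\ell)}\to BP$, which is $(2\ell-4)$-connected.

\subsection{The formula for the growth rate}
For a model $\pi$, let $s_n(\pi)$ be the least $m$ with $e(\pi_{P_n})^m=0$. Let $h_n(\pi)$ be the least $m$ such that $e(\pi_{P_n})^m$ maps to zero in $H^0(Y_{P_n};MU\wedge\mathcal C^{\wedge m})$. By (E1), $h_n\le s_n\le\gamma_n$.

\begin{theorem}\label{MU}
For every model, $\displaystyle\lambda(\pi)=\lim_{n\to\infty}\frac{h_n(\pi)}{n+1}=\inf_n\frac{h_n(\pi)}{n+1}$.
\end{theorem}

\begin{proof}
By \eqref{fekete} it suffices to show $\lambda(\pi)\le h_b/(b+1)$ for every $b$.

\emph{Step 1: $\lambda(\pi)\le s_b/(b+1)$ for every $b$.} Put $m=s_b$. For any $c$ there is a $c$-connected principal $G$-bundle $K$ over a finite complex of dimension $c+1$. To obtain it, restrict a highly connected Stiefel manifold, on which $G$ acts freely, to the $(c+1)$-skeleton of its quotient. The compact ENR $Y'=Y_{P_b*K}$ has dimension at most $c$ plus a number independent of $c$. Fix $c$ so large that $\dim Y'\le2c+1$.

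Let $\pi'=\pi_{P_b*K}$, and let $\beta$ be the bundle over $Y'$ with fibre $K$ associated to $Y\times(P_b*K)\to Y'$. The sectional sets of $\beta$ are the $K$-small sets. Now $Y'$ is the union of a $P_b$-small set, where $e(\pi')^m$ vanishes, and a $K$-small set, where $e(\beta)$ vanishes. So the fibrewise join of $\beta$ with $m$ copies of $\pi'$ has zero Euler class. Its fibres are $c$-connected, hence it has a section by (E3). Thus $Y'$ is covered by $m$ sectional sets of $\pi'$ and one $K$-small set.

Pulling this cover back, we see that in any $Y_P$ \emph{the union of a $P_b$-small set and a $K$-small set is also the union of $m$ sectional sets and a $K$-small set.} If $n+1=k(b+1)$, then $Y_{P_n}$ is the union of $k$ sets which are $P_b$-small. Absorb them one at a time, starting from the empty $K$-small set. This covers $Y_{P_n}$ by $km$ sectional sets and one $K$-small set. The latter is $P_{c+1}$-small because $\dim K/G=c+1$. Hence $\gamma_n\le km+\gamma_{c+1}$, and Step 1 follows as $k\to\infty$.

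\emph{Step 2: lifting along the Adams--Novikov tower.} Now put $m=h_b$, $n+1=k(b+1)$, $\mathcal D=\mathcal C^{\wedge m}$ and $a=e(\pi_{P_n})^m$. Cover $Y_{P_n}$ by $P_b$-small sets $U_1,\dots,U_k$, so that $a$ vanishes in each $H^0(U_t;MU\wedge\mathcal D)$. Let $A_t=U_1\cup\dots\cup U_t$ and $A_0=\emptyset$. We construct classes
\[
\alpha_{t,i}\in H^0(A_t;I^{\wedge i}\wedge\mathcal D^{\wedge(t+i)}),\qquad 0\le t\le k,\quad i\ge0,
\]
such that
\begin{equation}\label{pascal}
\iota\,\alpha_{t,i+1}=\alpha_{t,i}\,a,\qquad \alpha_{t+1,i}|_{A_t}=\alpha_{t,i}\,a.
\end{equation}
Start with $\alpha_{t,0}=a^t$ and $\alpha_{0,i}=0$, and induct on $t+i$. To define $\alpha_{t+1,i+1}$ put $\mathcal E=I^{\wedge i}\wedge\mathcal D^{\wedge(t+i+1)}$. By \eqref{pascal}, $\alpha_{t+1,i}$ and $\alpha_{t,i+1}$ have the same image in $H^0(A_t;\mathcal E)$. Writing $\Gamma$ for spectra of sections, a choice of homotopy gives an element of $\pi_0$ of the target of
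\[
\Gamma(A_{t+1};I\wedge\mathcal E)\longrightarrow\Gamma(A_{t+1};\mathcal E)\times^h_{\Gamma(A_t;\mathcal E)}\Gamma(A_t;I\wedge\mathcal E).
\]
The cofibre of this map is $\Gamma(A_{t+1},A_t;MU\wedge\mathcal E)$. So the obstruction to lifting the element is a class $o\in H^0(A_{t+1},A_t;MU\wedge\mathcal E)$. Multiplying all the data by $a$ replaces $o$ by $oa$. This product depends only on the image of $a$ with coefficients in $MU\wedge\mathcal D$, which comes from a class relative to $U_{t+1}$. As $A_t\cup U_{t+1}=A_{t+1}$, we get $oa=0$. Let $\alpha_{t+1,i+1}$ be a lift of the multiplied element. It satisfies \eqref{pascal}.

\emph{Step 3.} By \eqref{pascal}, $a^{k+i}=\iota^i\alpha_{k,i}$. Take $i=f(d)$, where $d=\dim Y_{P_n}=O(k)$. Then $a^{k+i}$ vanishes with coefficients in $\tau_{\le d}\Sph\wedge\mathcal D^{\wedge(k+i)}$. It therefore comes from $H^0(Y_{P_n};\tau_{>d}\Sph\wedge\mathcal D^{\wedge(k+i)})$, which is zero for dimensional reasons. Thus $s_n\le m(k+f(d))$, and Step 1 gives
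\[
\lambda(\pi)\le\frac{m(k+f(d))}{k(b+1)}.
\]
By \eqref{HS} the right side tends to $h_b/(b+1)$ as $k\to\infty$.
\end{proof}

Fix an embedding $G\subset U(N)$ and let $F$ be the manifold of complete flags in $\mathbb C^N$. All isotropy groups of $F$ are abelian.

\begin{corollary}\label{flag}
The space $B_n$ is covered by $o(n)$ open sets which are $F$-small.
\end{corollary}

\begin{proof}
Consider the model $\pi:F\to\mathrm{pt}$. The class $e(\pi_{P_n})$ vanishes on the total space of $\pi_{P_n}$, which is the flag bundle of a complex vector bundle. Monomials in the Chern classes of the tautological line bundles, including $1$, restrict to a basis of $MU^*(F)$ on each fibre. By the Leray--Hirsch theorem, pullback to this total space is injective on $H^*(B_n;MU\wedge\mathcal C)$. So $h_n(\pi)\le1$ and $\lambda(\pi)=0$.
\end{proof}

\section{Reduction of the structure group}\label{reduction}

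A compact Lie group is \emph{prime-toral} if its identity component is a torus, possibly trivial, and its number of components is a power of some prime $\ell$. Thus it is $\ell$-toral in the usual terminology. The next statement is essentially known \cite{Ol,Ba}; we prove the form that we need.

\begin{proposition}\label{toral}
There are prime-toral subgroups $H_1,\dots,H_c$ of $G$ such that the base of every principal $G$-bundle is a union of open sets $V_1,\dots,V_c$, with $V_j$ being $G/H_j$-small.
\end{proposition}

\begin{proof}
We induct on the dimension and the number of components, and may assume that $G$ is not prime-toral. Let $T$ be a maximal torus and let $N_\ell\subset N_G(T)$ be the preimage of a Sylow $\ell$-subgroup of $N_G(T)/T$. Then $N_\ell\ne G$, and $\chi(G/N_\ell)=[N_G(T):N_\ell]$ is prime to $\ell$. So finitely many of these Euler characteristics have greatest common divisor $1$.

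For each of the corresponding primes choose an orthogonal representation $W_\ell$ with a unit vector $v_\ell$ whose isotropy group is $N_\ell$ \cite[Theorem 0.5.2]{Bre}. After discarding the trivial summand and rescaling, $W_\ell^G=0$. Let $S$ be the unit sphere of $W=\bigoplus_\ell(W_\ell\oplus W_\ell)$. The action on $S$ preserves orientation and has no fixed points. Put $z_\ell=(v_\ell,0)$, and let $\nu_\ell$ be the normal space at $z_\ell$ of its orbit in $S$. The manifold $M_\ell=G\times_{N_\ell}S(\nu_\ell\oplus\R z_\ell)$ is the unit normal bundle of this orbit in $W$. By Hopf's theorem its Gauss map $M_\ell\to S$, $[g,w]\mapsto gw$, has degree $\pm\chi(G/N_\ell)$. Since $\nu_\ell$ contains the $N_\ell$-fixed vector $(0,v_\ell)$, the sphere $S(\nu_\ell\oplus\R z_\ell)$ has $N_\ell$-equivariant self-maps fixing $z_\ell$ of any degree $d_\ell$.

In disjoint tubes around the orbits, collapse the sphere of half radius in each normal disc to a point. The quotient is $S$ with the manifolds $M_\ell$ attached along the orbits. Map it to $S$ by the identity on $S$, and on $M_\ell$ by the fibrewise map of degree $d_\ell$ followed by the Gauss map. This gives a $G$-map $S\to S$ of degree $1+\sum\pm d_\ell\chi(G/N_\ell)$, which is zero for suitable $d_\ell$.

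The infinite mapping telescope of this map is a contractible $G$-space. A bundle with contractible fibre over a metrizable base has a section \cite{Do}, so every principal $G$-bundle maps equivariantly to the telescope. The telescope is the union of two invariant open sets which map equivariantly to $S$: the open cylinders, and disjoint neighbourhoods of their ends. Finally, $S$ is covered by finitely many tubes around orbits $G/L$ with $L\ne G$. Hence the base is covered by a fixed number of open sets over which the structure group reduces to fixed proper subgroups. The inductive hypothesis completes the proof.
\end{proof}

A \emph{marked orbit} is a triple $\oo=(H;x,y)$, where $H$ is a closed subgroup and $x,y\in X^H$. It defines a map $j_\oo:G/H\to X^2$, $gH\mapsto(gx,gy)$. Let $\rho_\oo$ be the model induced from $\rho_2$ by $j_\oo$. If $\Omega_{x,y}$ is the $H$-space of paths from $x$ to $y$, then $(\rho_\oo)_P$ is the bundle
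\[
\Omega_{x,y}\times_HP\to P/H.
\]
An open set $V\subset X^2_P$ has \emph{type $\oo$} if the projection $\tilde V\to X^2$ is $G$-homotopic to $j_\oo\circ\phi$ for some $G$-map $\phi:\tilde V\to G/H$. If $X^H$ is connected, it is path-connected, being an ENR. In that case $j_\oo$ deforms equivariantly into the diagonal, and sets of type $\oo$ are sectional for $(\rho_2)_P$.

\begin{lemma}\label{types}
Let $K$ be a point or the flag manifold $F$. There are marked orbits $\oo_1,\dots,\oo_s$ such that, for every $P$, each $K$-small open subset of $X^2_P$ is a union of $s$ open sets of types $\oo_1,\dots,\oo_s$. Their subgroups are prime-toral, and are abelian if $K=F$.
\end{lemma}

\begin{proof}
As $X$ is a compact $G$-ENR, there is $\delta>0$ such that $\delta$-close $G$-maps into $X^2$ are $G$-homotopic. By the slice theorem, $X^2\times K$ is covered by finitely many invariant open sets, each with a $G$-retraction onto an orbit $G(x,y,z)\cong G/L$ moving points by less than $\delta$. Their preimages cover a $K$-small set by sets $V$ of types $(L;x,y)$. Apply Proposition \ref{toral} to the principal $L$-bundle $\phi^{-1}(eL)\to V$. Over each of the resulting open sets, $\phi$ lifts to a $G$-map into $G/H$ with $H\subset L$ prime-toral. This set has type $(H;x,y)$. If $K=F$, then $L$ is abelian.
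\end{proof}

\begin{lemma}\label{finite}
Every prime-toral subgroup $H$ contains a finite subgroup $Q$ of prime power order with $X^Q=X^H$.
\end{lemma}

\begin{proof}
Let $T$ be the identity component, with $|H/T|=\ell^a$. The extension class is killed by $\ell^a$, so it comes from $H^2(H/T;T[\ell^a])$. Hence a finite $\ell$-subgroup $Q_0$ maps onto $H/T$. The finite $\ell$-groups $Q_0T[\ell^j]$ increase and have dense union in $H$. In a representation containing $X$, their fixed subspaces decrease, so they eventually equal that of $H$.
\end{proof}

\section{Lower bounds from the Burnside ring}\label{lower}

\begin{proposition}\label{low}
Suppose that $X^Q$ is disconnected for a finite $\ell$-subgroup $Q\subset G$. Then $T_2(n)\to\infty$. If $Q$ is abelian, then $\lambda(\rho_2)>0$.
\end{proposition}

\begin{proof}
Choose $x,y$ in different components of $X^Q$. Equivariant stable cohomotopy has a natural rational splitting \cite[Appendix A]{GM}
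\[
\pi^0_Q(X)\otimes\Q\cong\prod_{(H)}H^0(X^H;\Q)^{N_QH}.
\]
It holds for finite $Q$-complexes, and hence for their retract $X$. For a point it is the map recording the numbers of fixed points, which is injective on the Burnside ring $A(Q)=\pi^0_Q(\mathrm{pt})$. So there is $u\in\pi^0_Q(X)$ with $u|_x=0$ and
\[
w:=u|_y=c\,[Q/Q]+\sum_{H\ne Q}c_H[Q/H],\qquad c\ne0.
\]

Let $P\to B$ be a principal $Q$-bundle over a finite complex. The bundle $p:X\times_QP\to B$ has structure group $G$ and $\Gcat[p]\le\dim B$. The points $x,y$ define sections $\sigma_x,\sigma_y$ of $p$. The class in $\pi^0(X\times_QP)$ given by $u$ pulls back along them to $0$ and to the image $w_P\in\pi^0(B)$ of $w$. If $\TC_2[p]<m$, then $B$ is covered by $m$ open sets on which $\sigma_x\simeq\sigma_y$, and so $w_P^m=0$. Therefore
\begin{equation}\label{height}
w_P^m\ne0\quad\Longrightarrow\quad T_2(\dim B)\ge m.
\end{equation}

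By Carlsson's theorem \cite{Ca}, the inverse limit of $\pi^0$ of the finite skeleta of $BQ$ is the completion of $A(Q)$ at its augmentation ideal $\mathfrak a$. For an $\ell$-group this is $\Z\oplus(\mathfrak a\otimes\Z_\ell)$, which contains $A(Q)$. Since $w^m\ne0$ for all $m$, the first assertion follows from \eqref{height}.

Now let $Q=\prod_{i=1}^k\Z/q_i$. Let $\LT$ be the Lubin--Tate $E_\infty$-ring spectrum of a formal group of height $k$ over $\mathbb F_\ell$, with $\LT_0=\Z_\ell[[u_1,\dots,u_{k-1}]]$ and maximal ideal $\mathfrak m$. By \cite[\S5]{HKR},
\[
R=\LT^0(BQ)=R_1\otimes_{\LT_0}\dots\otimes_{\LT_0}R_k,\qquad R_i=\LT_0[[z_i]]/([q_i](z_i)).
\]
By Weierstrass preparation $R_i$ is free over $\LT_0$ and $z_i^{q_i^k}\in\mathfrak mR_i$.

Setting all $u_j=0$ gives a formal group of height $k$ over $\Z_\ell$. Its $|Q|$-torsion points form a group $(\Z/|Q|)^k$, and lie in the ring of integers $\mathcal O$ of a finite extension of $\Q_\ell$. Embed the character group of $Q$ in this group. We obtain a ring homomorphism $\theta:R\to\mathcal O$ which kills the $u_j$ and is nonzero on the Euler class of every nontrivial character. A proper subgroup $H$ lies in the kernel of a nontrivial character. By Frobenius reciprocity, the Euler class of that character annihilates the image $\mathrm{tr}_H^Q(1)$ of $[Q/H]$ in $R$. Hence $\theta([Q/H])=0$ and $\theta(w)=c$.

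Given $m$, let $t=m\,\mathrm{ord}_\ell(c)+1$ and $s=(2t+k)|Q|^k$. Take $P=(S^{2s-1})^k$, so that $B$ is the product of the lens spaces $L_i=S^{2s-1}/(\Z/q_i)$. Consider the $\LT$-module
\[
M=\LT/\ell^t\wedge_\LT\LT/u_1\wedge_\LT\dots\wedge_\LT\LT/u_{k-1},\qquad\pi_0M=\Z/\ell^t.
\]
Since $v^2$ acts as zero on $\LT/v$, the ideal $J=(\ell^{2t},u_1^2,\dots,u_{k-1}^2)$ annihilates $M^*(Y)$ for every finite complex $Y$. As $\mathfrak m^{2t+k}\subset J$, we have $z_i^s\in JR_i$. The Gysin sequence of the circle bundle $Y\times L_i\to Y\times\mathbb{CP}^{s-1}$ therefore gives an injection
\[
M^*(Y)\otimes_{\LT_0}R_i=M^*(Y)[z_i]/(z_i^s,[q_i](z_i))\hookrightarrow M^*(Y\times L_i).
\]
The $R_i$ are free, so by induction $R/(\ell^t,u_1,\dots,u_{k-1})$ injects into $M^0(B)$. If $w_P^m$ were zero, $w^m$ would lie in $(\ell^t,u_1,\dots,u_{k-1})R$. Applying $\theta$ would give $\ell^t\mid c^m$, which is false. By \eqref{height}, $T_2(k(2s-1))\ge m$. Since $s=O(m)$, we conclude that $\lambda(\rho_2)>0$.
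\end{proof}

\section{Optimal bounds for the sequential parametrized complexity}

We can now assemble the main result. Constants may depend on $G$ and $X$, but not on $r$ or on the bundle.

\begin{theorem}\label{main}
Let $G$ be a compact Lie group and $X$ a nonempty connected compact $G$-ENR. Put $\lambda=\lambda(\rho_2)$.
\begin{enumerate}
\item For every $\epsilon>0$ there is $C$ such that $\TC_r[p]\le(\lambda+\epsilon)\,\Gcat[p]+Cr$ for all $r\ge2$ and all bundles. On the other hand, $T_r(n)\ge\lambda(n+1)-1$ for all $r$ and $n$.
\item One has
\[
\lambda=\max_\oo\lambda(\rho_\oo)=\max_\oo\ \inf_n\frac{h_n(\rho_\oo)}{n+1},
\]
where $\oo=(H;x,y)$ ranges over marked orbits with $H$ abelian and prime-toral.
\item Let $Q$ range over the finite subgroups of prime power order.
\begin{enumerate}
\item If all $X^Q$ are connected, then $\TC_r[p]\le Cr$ for all bundles.
\item If $X^Q$ is connected for all abelian $Q$ but not for all $Q$, then $T_r(n)\to\infty$ as $n\to\infty$, while $T_r(n)\le\varphi(n)+Cr$ for a function $\varphi(n)=o(n)$.
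\item If $X^Q$ is disconnected for some abelian $Q$, then $\lambda>0$.
\end{enumerate}
\item If $G$ is finite, then $\lambda\le1$. Equality holds if and only if there are an elementary abelian subgroup $A$ and points $x,y\in X^A$ such that no homotopy class of paths from $x$ to $y$ is fixed by $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose $b$ with $\gamma_b(\rho_2)\le(\lambda+\epsilon)(b+1)$. Proposition \ref{rindep} gives the upper bound with $C=\gamma_b(\rho_2)$. Together with \eqref{fekete} it also gives the lower bound.

(2) Genus does not increase under pullback, so $\lambda(\rho_\oo)\le\lambda$ for all $\oo$. Take $\oo_1,\dots,\oo_s$ from Lemma \ref{types} with $K=F$. By Corollary \ref{flag}, $X^2_{P_n}$ is covered by $o(n)$ open sets $V$ of these types. For fixed $b$ it is also covered by $\lfloor n/(b+1)\rfloor+1$ sets $U$ which are $P_b$-small. If $V$ has type $\oo=(H;x,y)$, the map $U\cap V\to X^2_{P_b}$ factors up to homotopy through $(G/H)_{P_b}$. So the genus over $U\cap V$ is at most $\gamma_b(\rho_\oo)$. Corollary \ref{mix} yields
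\[
\gamma_n(\rho_2)\le\max_j\gamma_b(\rho_{\oo_j})\cdot\Big(\frac n{b+1}+o(n)\Big).
\]
Divide by $n$, let $n\to\infty$, and then let $b\to\infty$. We obtain $\lambda\le\max_j\lambda(\rho_{\oo_j})$. The second equality is Theorem \ref{MU}.

(3) In case (a), Lemma \ref{finite} shows that $X^H$ is connected for every prime-toral $H$. Lemma \ref{types} with $K$ a point gives $\gen((\rho_2)_P)\le s$ for all $P$. Lemma \ref{product} with $k=1$ then gives $\TC_r[p]<s(r-1)$. In case (b), the same argument with $K=F$ bounds the genus of $(\rho_2)_P$ over any $F$-small set by a constant $s$. Corollary \ref{flag} and Lemma \ref{product} give $T_r(n)<s(o(n)+r)$. The remaining claims follow from Proposition \ref{low} and $T_r\ge T_2$.

(4) Let $\oo=(H;x,y)$ with $H$ an abelian $\ell$-group. The complex $P_n/H$ has dimension $n$, so $\gamma_n(\rho_\oo)\le n+1$ and $\lambda\le1$. Let $\omega\in H^1(H;\Lambda)$ be the class of the augmentation sequence
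\[
0\to\Lambda\to\Z[\pi_0\Omega_{x,y}]\to\Z\to0.
\]
For $n\ge3$, the only obstruction to a section of the $n$-fold fibrewise join of $(\rho_\oo)_{P_n}$ is the image of $\omega^n\in H^n(H;\Lambda^{\otimes n})$ \cite{Sch}. Restriction to $P_n/H$ is injective in degree $n$, because $P_n/H$ is the $n$-skeleton of a $K(H,1)$. By \eqref{fekete}, $\lambda(\rho_\oo)=1$ if and only if $\omega$ is not nilpotent.

Suppose that $H$ is not elementary. Then it has a character $\chi$ of order $\ell$ which is an $\ell$-th power, and so $c_1(\chi)^2=0$ in integral cohomology. We argue as in \cite{QV}. The circle bundle of $\chi$ over $BH$ fibres over a circle with fibre $B\ker\chi$. If $\omega^m$ vanishes on $\ker\chi$, then $\omega^{2m}$ vanishes on this circle bundle. By the Gysin sequence it is divisible by $c_1(\chi)$, whence $\omega^{4m}=0$. By induction, a non-nilpotent $\omega$ has nonzero restriction to some elementary abelian subgroup $A$. Such an $A$ fixes no element of $\pi_0\Omega_{x,y}$, since a fixed element would split the sequence.

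Conversely, suppose that $H$ is elementary and fixes no element of $\pi_0\Omega_{x,y}$. The product $v\in H^*(H;\mathbb F_\ell)$ of the first Chern classes of all nontrivial characters is not nilpotent, and it vanishes on all proper subgroups. It therefore maps to zero in $\mathrm{Ext}^*_{\Z H}(\Z[\pi_0\Omega_{x,y}],\mathbb F_\ell)$. So $v$ is the product of $\omega$ with a class having coefficients in $\mathrm{Hom}(\Lambda,\mathbb F_\ell)$, and $\omega$ is not nilpotent. Part (2) completes the proof.
\end{proof}

We turn to the two-sided estimate. Let $\mathcal F$ be a finite nonempty set of closed subgroups of $G$, and put
\[
\Fcat[p]=\secat\Big[\coprod_{H\in\mathcal F}P/H\to B\Big]\le\Gcat[p].
\]
Let $\TC^{\mathcal F}_{r,G}(X;P)$ be the least $k$ such that $X^r\times P$ is covered by $k+1$ open $G$-invariant sets, over each of which $\rho_r\times1$ has an $H$-equivariant section for every $H\in\mathcal F$. For $\mathcal F=\{1\}$ these are the two invariants in \eqref{FO}.

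\begin{theorem}\label{twosided}
For every $\mathcal F$ and every bundle,
\[
\TC^w_{r,G}(X;P)\le\TC^{\mathcal F}_{r,G}(X;P)\le\TC_r[p]\le\Fcat[p]+\TC^{\mathcal F}_{r,G}(X;P).
\]
There is a set $\mathcal F$ of prime-toral subgroups with $\Fcat[p]\le c_G$ for all bundles. There is also a set $\mathcal F$ of abelian prime-toral subgroups with $\Fcat[p]\le\varphi_G(\Gcat[p])$, where $\varphi_G(n)=o(n)$. These sets, $c_G$ and $\varphi_G$ depend only on $G$.
\end{theorem}

\begin{proof}
Sections of $(\rho_r)_P$ over $U$ correspond to $G$-equivariant sections of $\rho_r\times1$ over $\tilde U$. This gives the lower bounds. Given a $G$-map $\phi:\tilde U\to G/H$, we have $\tilde U=G\times_H\phi^{-1}(eH)$, so an $H$-equivariant section over $\phi^{-1}(eH)$ extends $G$-equivariantly. Hence the two covers of $X^r_P$ given by the definitions of $\Fcat[p]$ and $\TC^{\mathcal F}_{r,G}(X;P)$ have sectional intersections. Corollary \ref{mix} with $m=1$ gives the upper bound. The first set $\mathcal F$ comes from Proposition \ref{toral}. The second comes from Corollary \ref{flag} and Lemma \ref{types} with $X$ a point.
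\end{proof}

The first choice of $\mathcal F$ says nothing new when $G$ is itself prime-toral. For finite groups the theorem makes the fibre term explicit.

\begin{corollary}\label{explicit}
Let $G$ be finite. Then $\TC_r[p]\le r\dim X+c_G$ in case (a) of Theorem \ref{main}, and $\TC_r[p]\le r\dim X+\varphi_G(\Gcat[p])$ in case (b).
\end{corollary}

\begin{proof}
Take the corresponding $\mathcal F$. Every subgroup of a member $H$ of $\mathcal F$ has a connected fixed set. So $\rho_r$ has an $H$-equivariant section over each $G$-orbit in $X^r$, and hence over a small $G$-invariant neighbourhood of it. Since $\dim X^r/G\le r\dim X$, Lemma \ref{overlay} with $s=1$ gives $\TC^{\mathcal F}_{r,G}(X;P)\le r\dim X$.
\end{proof}

\begin{example}
Let a generator of $G=\Z/6$ act on $\R\oplus\mathbb C$ by $(-1,e^{2\pi i/3})$, and let $X=S^3$ be the one-point compactification. Since $X^G=S^0$, we have $\TC_{r,G}(X)=\infty$. For $P=P_n$ the upper bound \eqref{FO} is at least $n$. But the subgroups of orders $2$ and $3$ fix $S^2$ and $S^1$. By Corollary \ref{explicit}, $\TC_r[p]\le3r+c_G$ for every bundle.
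\end{example}

\begin{example}
Let $G=SU(2)$ act on $X=SU(2)$ by conjugation. Here $B_n=\mathbb{HP}^n$, and $\Gcat[p]=n$ for $P=P_n$. The centralizer of an abelian subgroup is a circle or the whole group, while that of the quaternion group of order $8$ is $\{\pm1\}$. This is case (b). So $\lambda=0$ and $T_r(n)\to\infty$, which shows that \eqref{new} fails for $\epsilon=0$.
\end{example}

\begin{example}
Let $G=\Z/\ell^a$ and $q=\ell^{a-1}$, and let a generator rotate $X=S^2$ by $2\pi/\ell$. We claim that
\[
\lambda=\frac1{2q},
\]
whereas \eqref{FO} has coefficient $1$ and the dimension-connectivity bound gives $1/2$. The computation parallels the Borsuk--Ulam theory of cyclic groups, see \cite{St,Cr}.

Only $H=G$, with $x,y$ the two poles, contributes to the maximum in Theorem \ref{main}(2). Write $X=S^L$, where $L=\chi^q$ and $\chi$ is a faithful character. The meridians give a $G$-map $S(L)\to\Omega_{x,y}$, and evaluation maps the unreduced suspension of $\Omega_{x,y}$ back to $S^L$. So $h_n(\rho_\oo)$ is the least $m$ with $v^m=0$ in $MU^*(B_n)$, where $v=[q](z)$ and $z$ is the Euler class of $\chi$.

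From $[\ell](v)=0$ we get $\ell v\in(v^2)$. Also $v\in(\ell z,z^q)$. Thus $v^2\in(zv^2,z^qv)$, and $v^2\in(z^qv)$ because $z$ is nilpotent. Hence $v^{m+1}\in(z^{qm})$, which is zero for $2qm>n$. This gives $\lambda\le1/(2q)$. Conversely, if $v^m=0$ for $n=2s-1$, then $(\chi^q-1)^m=0$ in
\[
K^0(S^{2s-1}/G)=\Z[\chi]/(\chi^{\ell q}-1,(\chi-1)^s).
\]
Substituting a primitive $\ell^a$-th root of unity for $\chi$ and comparing $\ell$-adic valuations gives $qm\ge s$. Therefore $\lambda\ge1/(2q)$.
\end{example}

\begin{example}
The term $Cr$ in \eqref{new} cannot be replaced by $\TC_r(X)+o(r)$, even in case (a). Let $X$ be the unreduced suspension of the torus $T^k$, $k\ge2$, with $G=\Z/2$ reversing the suspension coordinate. Then $X^G=T^k$, so $\lambda=0$, and $\TC_r(X)\le r\,\cat(X)=r$. Take $B=\mathbb{RP}^n$ with $n=k(r-1)$, and let $\sigma$ be the sign representation.

The projections $T^k\to S^1$ suspend to $G$-maps $X\to S^{\R\oplus\sigma}$. Pulling back the mod $2$ Thom class gives classes $v_j\in H^2(E;\mathbb F_2)$. They restrict on $T^k\times B$ to $a_jw$, where $a_1,\dots,a_k$ and $w$ are the standard generators of degree one. The classes $v_j^{(t)}-v_j^{(1)}$, $2\le t\le r$, on $X^r_P$ vanish on the diagonal. Their product restricts on $(T^k)^r\times B$ to $w^n\prod_{j,t}(a_j^{(t)}-a_j^{(1)})\ne0$. Hence $\TC_r[p]\ge k(r-1)$, although $\Gcat[p]=k(r-1)$. So the constant in \eqref{new} must satisfy $C\ge k(1-\epsilon)$.
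\end{example}

\end{document}
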